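\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{constraint}[thm]{Constraint}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Pow}{Powers}

\begin{document}

\title{Hamiltonian roots, Hofer's geometry\\ and an orbit of least action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Polterovich and Shelukhin: on the product of a surface of higher genus with a symplectically aspherical manifold, there are Hamiltonian diffeomorphisms arbitrarily far, in Hofer's metric, from all $k$-th powers. The proof uses a single periodic orbit, found by the contraction principle, and the basic properties of filtered Floer homology over $\F_2$. It covers every genus $\geq 2$.
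\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Hofer's distance to $k$-th powers}

Let $N$ be a closed symplectic manifold; all manifolds below are connected. The Hofer distance $d(\phi,\theta)$ between $\phi,\theta\in\Ham(N)$ is the infimum of $\int_0^1(\max E_t-\min E_t)\,dt$ over the Hamiltonians $E$ generating $\phi^{-1}\theta$. Put $\Pow_k=\{\psi^k:\psi\in\Ham(N)\}$. A symplectic manifold $(M,\omega)$ is \emph{symplectically aspherical} if $[\omega]$ and $c_1(M)$ vanish on $\pi_2(M)$.

\begin{thm}\label{thm-main}
Let $(\Sigma,\sigma)$ be a closed symplectic surface of genus $\geq 2$, and let $(M,\omega)$ be a closed symplectically aspherical manifold, possibly a point. Equip $N=\Sigma\times M$ with the form $\sigma\oplus\omega$. Then for every integer $k\geq 2$,
\[
\sup_{\phi\in\Ham(N)} d(\phi,\Pow_k)=+\infty .
\]
\end{thm}

For genus $\geq4$ this is the main theorem of Polterovich and Shelukhin \cite[Theorem 1.3]{PS16}. Genera $2$ and $3$ are due to Chor \cite{Ch}. Autonomous diffeomorphisms lie in $\Pow_k$, so the distance to them is unbounded as well. Our contribution is a simpler proof.

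\subsection{A constraint on roots}

A diffeomorphism permutes the points of an $m$-periodic orbit cyclically. For a suitable $m$, this permutation has no $k$-th root, even among linear maps.

\begin{constraint}\label{constraint}
For every $k\geq2$ there is $m\geq2$ such that the cyclic permutation $T$ of the standard basis of $\F_2^m$ is not a $k$-th power in $GL_m(\F_2)$.
\end{constraint}

\begin{proof}
For even $k$ take $m=2$. Then $T$ acts on the three non-zero vectors of $\F_2^2$ by a transposition, while any $k$-th power acts by an even permutation.

For odd $k$ take $m=q-1$, where $q>1$ is a power of $2$ with $q\equiv1 \pmod k$. Let $\zeta$ generate $\F_q^\times$. Over $\F_q$ the $\zeta$-eigenspace of $T$ is a line. If $B^k=T$, then $B$ commutes with $T$, so it acts on this line by some $b\in\F_q^\times$ with $b^k=\zeta$. Hence $\zeta^{m/k}=b^m=1$, although $\zeta$ has order $m$.
\end{proof}

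\emph{From now on we fix $k$, and $m$ as in Constraint \ref{constraint}.} The constraint becomes stable in Hofer's metric when the orbit lies far below the other orbits of its homotopy class in action. (The action $\A_H$ is recalled in Section \ref{sec-floer}.)

\begin{df}\label{df-gap}
Let $H$ be a $1$-periodic Hamiltonian on $\Sigma$, and let $D>0$. An $m$-periodic orbit $z$ of $H$ \emph{has gap $D$} if it is non-degenerate, its shifts $z_j(t)=z(t+j)$, $j\in\Z/m\Z$, are distinct, and all other $m$-periodic orbits freely homotopic to $z$ have action at least $\A_H(z)+D$.
\end{df}

\begin{prop}\label{prop-criterion}
If $H$ has an $m$-periodic orbit with gap $D$, then its time-one map $\phi$ satisfies
\[
d(\phi\times\id_M,\Pow_k)\geq \frac{D}{4m}.
\]
\end{prop}

To produce large gaps we compose two shears of strength $\la$ along annuli that cross once. The shear Hamiltonians are quadratic near their minima. In a suitable homotopy class, independent of $\la$, exactly one orbit (up to shifts) stays in the quadratic region. Any orbit that leaves this region pays an amount of action proportional to $\la$. We never need to find these other orbits, count them, or compute their indices.

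\subsection{Earlier work}

The proof in \cite{PS16} turns Floer homology over a cyclotomic field into a barcode. It then uses the structure and isometry theorems for persistence modules to show that an invariant built from the multiplicities of bars is Lipschitz. Its examples are egg-beater maps, for which all orbits in a class depending on $\la$ are determined by an asymptotic computation with products of matrices. Chor \cite{Ch} follows the same scheme and adds results on conjugacy in surface groups. Zhang \cite{Zh} and Polterovich, Shelukhin and Stojisavljevi\'c \cite{PSS} treat non-aspherical factors under further hypotheses. Wang \cite{Wa} obtains higher-dimensional examples from linked twist maps on plumbings of tori, singling out periodic points by their index.

We keep three ideas from \cite{PS16}. The first is the loop rotation operator, which is credited there to Seidel. The second is that a root of this operator preserves the images of comparison maps. The third is to work at the least action and in the least degree. In place of the barcode theory we use one sequence of four continuation maps, \eqref{eq-five} below. Adapting the period $m$ to $k$ lets us work over $\F_2$, so no orientations are needed.

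Our example is closest to that of Khanevsky \cite{Kh}. He uses two shears on a torus with handles attached, a profile that is quadratic near its extrema, and fixed homotopy classes. With these he gives a very simple proof that the distance to \emph{autonomous} maps is unbounded on surfaces of positive genus. His obstruction, two orbits forced to intersect, is two-dimensional and does not address roots. (For autonomous maps of the sphere, see \cite{PS26}.) Our use of the contraction principle is in the spirit of the anti-integrable limit of Aubry and Abramovici \cite{AA}.

\medskip
\noindent{\sc Organization of the paper:} Section \ref{sec-floer} lists the standard facts we use without proof. Section \ref{sec-rotation} constructs the rotation operators and proves Proposition \ref{prop-criterion}. Section \ref{sec-example} gives the example and proves Theorem \ref{thm-main}.

\section{Filtered Floer homology for orbits of period $m$}\label{sec-floer}

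Fix a free homotopy class $\alpha$ on $\Sigma$. Let $\cL$ be the space of loops $\R/m\Z\to N$ whose projection to $\Sigma$ lies in $\alpha$ and whose projection to $M$ is contractible. A loop in $\cL$ is a torus in $N$. Its projection to $\Sigma$ has degree zero, because the genus is at least $2$, and its projection to $M$ is homologous to a sphere. Thus $\Omega=\sigma\oplus\omega$ and $c_1(N)$ vanish on these tori, as well as on spheres.

For a Hamiltonian $H:\R/m\Z\times N\to\R$, define $X_H$ by $\Omega(X_H,\cdot)=-dH_t$, and write $\phi_H^t$ for its flow. Put
\[
\A_H(z)=\int_0^m H_t(z(t))\,dt-\int_{\overline z}\Omega,
\qquad
\|H\|=\int_0^m\max_N|H_t|\,dt ,
\]
where $\overline z$ is any cylinder from a fixed reference loop to $z\in\cL$. The critical points of $\A_H$ are the $m$-periodic orbits in $\cL$. Call $H$ \emph{non-degenerate} if all of them are non-degenerate. A trivialization of $TN$ along the reference loop then gives each orbit an integer degree, its Conley--Zehnder index. We choose the reference loop and the trivialization compatibly with the product, so that action and degree are additive for split Hamiltonians.

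The following facts are standard. See \cite{Fl,SZ,FHS} for the construction, \cite{Sc} for the filtration, and \cite{BPS,Gu} for non-contractible orbits. The Hamiltonians in (F1)--(F3) are non-degenerate.

\begin{itemize}
\item[(F1)] For a generic loop $J=\{J_t\}$ of compatible almost complex structures, the orbits generate a complex over $\F_2$. Its differential counts isolated solutions of
\[
\partial_su+J_t(\partial_tu-X_H)=0
\]
and lowers the degree by one. The action drops along a solution by its energy, which is positive unless $u$ is independent of $s$. We write $HF^a_r(H)$ for the degree $r$ homology of the subcomplex spanned by the orbits of action $<a$. For $a\leq b$, inclusion induces the \emph{comparison map} $\iota:HF_r^a(H)\to HF_r^b(H)$.

\item[(F2)] With $H$ fixed, continuation from $J$ to $J'$ sends each orbit to itself plus orbits of strictly smaller action. The induced isomorphisms of the groups $HF^a_r(H)$ are independent of choices, are compatible with composition, and commute with $\iota$ and with the maps in (F3). We use them to identify the groups for different $J$.

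\item[(F3)] Let $\|H-G\|<\delta$. There are regular homotopies $(H^s,J^s)$ from $H$ to $G$ with $\int\|\partial_sH^s\|\,ds<\delta$, and all of them induce the same \emph{continuation map}
\[
c:HF^a_r(H)\to HF^{a+\delta}_r(G).
\]
Following it by the continuation map from $G$ back to $H$ gives the comparison map $HF^a_r(H)\to HF^{a+2\delta}_r(H)$.

\item[(F4)] For a sufficiently $C^2$-small Morse function $f$ on $M$, the contractible $m$-periodic orbits are the critical points of $f$. They are non-degenerate, their degree is the Morse index, and the homology of their Floer complex is $H_*(M;\F_2)$.
\end{itemize}

We use two more classical facts. The trajectories of a loop in $\Ham(N)$ are contractible, since every Hamiltonian has a contractible $1$-periodic orbit \cite{Fl}. Also, for a $C^\infty$-generic Hamiltonian diffeomorphism, all fixed points of a given iterate are non-degenerate \cite{Ro}.

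\section{Loop rotation and the distance to powers}\label{sec-rotation}

\subsection{Rotation operators}

The substitution $t\mapsto t+\tau$ takes the orbits and Floer solutions of $(H_t,J_t)$ to those of $(H_{t+\tau},J_{t+\tau})$. It preserves the action, since the cylinder $(s,t)\mapsto z(t+s\tau)$, $s\in[0,1]$, has zero area. It preserves the degree, since the loops $z(t+s\tau)$ form a continuous family of non-degenerate orbits of the Hamiltonians $H_{t+s\tau}$. If $H$ is $\tau$-periodic, then by (F2) we obtain automorphisms
\[
R_\tau:HF^a_r(H)\to HF^a_r(H)
\]
commuting with $\iota$.

The same substitution takes the continuation solutions of a homotopy to those of the shifted homotopy, and it does not change $\int\|\partial_sH^s\|\,ds$. By the independence of choices in (F2) and (F3), the map $R_\tau$ does not depend on $J$, satisfies $R_\tau^{\,l}=R_{l\tau}$, and commutes with continuation maps between $\tau$-periodic Hamiltonians. For $1$-periodic Hamiltonians we put $T=R_1$.

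\begin{lma}\label{lma-root}
Let $G$ be a non-degenerate $1$-periodic Hamiltonian with $\phi_G^1=\psi^k$ for some $\psi\in\Ham(N)$. Then there are automorphisms $B$ of the groups $HF^a_r(G)$ which commute with $\iota$ and satisfy $B^k=T$.
\end{lma}

\begin{proof}
Generate $\psi$ by a $1$-periodic Hamiltonian $F$. Then $G'_t=kF_{kt}$ is $1/k$-periodic and has time-one map $\psi^k$. For $G'$ we can take $B=R_{1/k}$.

We pass from $G'$ to $G$ by the usual change of variables (cf. \cite{Se}). The path $\gamma_t=\phi_G^t(\phi_{G'}^t)^{-1}$ is $1$-periodic and has contractible trajectories. Hence $(\Gamma z)(t)=\gamma_t(z(t))$ defines a bijection of $\cL$. It takes the orbits and Floer solutions of $(G',J)$ to those of $(G,\gamma_*J)$, and likewise for the continuation solutions in (F2). The function $\A_G\circ\Gamma-\A_{G'}$ has zero differential, so it is constant. Differences of degrees are preserved, since they are Fredholm indices of connecting cylinders.

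So $\Gamma$ identifies the groups of $G'$ with those of $G$, compatibly with $\iota$, up to a constant shift of $a$ and $r$. Since $\gamma_{t+1}=\gamma_t$, this identification commutes with $T$. Use it to transport $B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-criterion}}

Let $z$ be the orbit with gap $D$, and let $\alpha$ be its class. Suppose, for a contradiction, that $d(\phi\times\id_M,\psi^k)<\delta/m$ for some $\psi\in\Ham(N)$ and some $\delta<D/4$.

\medskip
\noindent{\sc Step 1: Perturbation.}
After $C^\infty$-small perturbations of $H$ and $\psi$, we may assume that $\phi^m$ and $\psi^{km}$ have only non-degenerate fixed points. The gap survives, with $D$ decreased arbitrarily little. Indeed, by the Arzel\`a--Ascoli theorem each new orbit in the class $\alpha$ is $C^1$-close to an old one, and by the implicit function theorem there is exactly one new orbit near each $z_j$.

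Choose a Morse function $f\geq0$ on $M$ with a single local minimum $p_0$, where $f(p_0)=0$. Let $K=H+f$, a non-degenerate $1$-periodic Hamiltonian on $N$. We take $f$ so small that (F4) applies and
\begin{equation}\label{eq-small}
d(\phi_K^1,\psi^k)<\delta/m,\qquad 4\delta+m\max f<D .
\end{equation}

\medskip
\noindent{\sc Step 2: The homology of $K$ in the gap.}
Let $a$ lie in the interval
\[
I=\big(\A_H(z)+m\max f,\ \A_H(z)+D\big).
\]
The orbits of $K$ of action $<a$ are exactly the pairs $(z_j,p)$, where $p$ is a critical point of $f$. Use a product $J$ of regular structures for $H$ and $f$; it is regular because the linearized operators split. All the $z_j$ have the same action, so a Floer solution between two of these pairs has $\Sigma$-component independent of $s$. Thus the subcomplex below $a$ is a direct sum of $m$ copies of the Floer complex of $f$.

The $z_j$ also have the same degree. Let $r$ be the degree of $(z,p_0)$, and put $V^a=HF^a_r(K)$. By (F4) and $H_0(M;\F_2)=\F_2$, the classes of the $m$ orbits $(z_j,p_0)$ form a basis of $V^a$. In particular, $\iota:V^a\to V^b$ is an isomorphism for $a\leq b$ in $I$.

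The shift $t\mapsto t+1$ takes $(z_j,p_0)$ to $(z_{j+1},p_0)$. The identification (F2) fixes these generators, because no orbit has smaller action. So $T$ permutes the basis cyclically, and by Constraint \ref{constraint},
\begin{equation}\label{eq-noroot}
T \text{ has no $k$-th root on } V^a \text{ for } a\in I .
\end{equation}

\medskip
\noindent{\sc Step 3: Comparison with $\psi^k$.}
By \eqref{eq-small}, the map $(\phi_K^1)^{-1}\psi^k$ is generated by a Hamiltonian $E$ of Hofer length $<\delta/m$. Reparametrizing time and subtracting the mean value, we arrange that $E_t=0$ near $t=0,1$ and that $\int_0^1\max|E_t|\,dt<\delta/m$. Put $G_t=K_t+E_t\circ(\phi_K^t)^{-1}$ for $t\in[0,1]$, and extend $G$ periodically. Then $\phi_G^1=\psi^k$ and $\|G-K\|<\delta$.

Write $W^a=HF^a_r(G)$. By \eqref{eq-small} we can choose $a$ with $a,\,a+4\delta\in I$. Consider the continuation maps
\begin{equation}\label{eq-five}
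V^a\xrightarrow{\ c_1\ }W^{a+\delta}\xrightarrow{\ c_2\ }V^{a+2\delta}\xrightarrow{\ c_3\ }W^{a+3\delta}\xrightarrow{\ c_4\ }V^{a+4\delta}.
\end{equation}
They commute with $T$, and the composition of two consecutive ones is a comparison map. By Step 2, $c_2c_1$ and $c_4c_3$ are isomorphisms. So $c_2$ is onto and $c_3$ is injective. Therefore $c_3$ identifies $V^{a+2\delta}$, together with its operator $T$, with the image of
\[
c_3c_2=\iota:W^{a+\delta}\to W^{a+3\delta}.
\]
The root $B$ from Lemma \ref{lma-root} commutes with $\iota$, so it preserves this image. Hence $T$ has a $k$-th root on $V^{a+2\delta}$, contradicting \eqref{eq-noroot}. \qed

\section{An egg-beater map and the proof of the theorem}\label{sec-example}

Multiplying $\sigma\oplus\omega$ by a positive constant multiplies $d$ by that constant and keeps $M$ aspherical. By Moser's theorem, it therefore suffices to treat one area form on a surface of each genus $g\geq2$.

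\begin{prop}\label{prop-example}
For a suitable area form on $\Sigma$, there are $1$-periodic Hamiltonians $H^\la$ and a constant $C>0$, all independent of $m$, such that for all large $\la$ the Hamiltonian $H^\la$ has an $m$-periodic orbit with gap $\la/50-Cm$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Propositions \ref{prop-criterion} and \ref{prop-example}, the time-one map $\phi_\la$ of $H^\la$ satisfies
\[
d(\phi_\la\times\id_M,\Pow_k)\geq\frac{\la}{200\,m}-\frac C4
\]
for all large $\la$. The right-hand side tends to infinity with $\la$.
\end{proof}

It remains to prove Proposition \ref{prop-example}.

\subsection{The surface and the map}

In the torus $(\R^2/\Z^2,dx\wedge dy)$ consider the annuli
\[
P_1=\{|y|\leq1/4\},\qquad P_2=\{|x|\leq1/4\}.
\]
They meet in a square $Q$, and their union $P$ is a torus with one hole. The group $\pi_1(P)$ is free on the positively oriented circles $\sfa=\{y=0\}$ and $\sfb=\{x=0\}$. Form $\Sigma$ by attaching $g-1$ handles to the torus away from $P$, and extend $dx\wedge dy$ from a neighborhood of $P$ to an area form $\sigma$.

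The surface $\Sigma$ retracts onto $P$: collapsing $g-2$ of the handles gives the double of $P$, which folds onto $P$. Consequently, loops in $P$ that are freely homotopic in $\Sigma$ are freely homotopic in $P$.

Choose a smooth function $h$ on $\R/\Z$, supported in $(-1/4,1/4)$, with
\[
h(s)=-1+\frac{s^2}{2}\ \text{ for } |s|\leq\frac15,\qquad
h(s)\geq-1+\frac1{50}\ \text{ elsewhere}.
\]
Choose a smooth $\frac12$-periodic function $\beta\geq0$ that vanishes near $\frac12\Z$ and has $\int_0^{1/2}\beta=1$. Define the $1$-periodic Hamiltonian $H=H^\la$ on $P$ by
\[
H_t=\la\beta(t)h(y)\ \text{ for } t\in[0,\tfrac12],\qquad
H_t=\la\beta(t)h(x)\ \text{ for } t\in[\tfrac12,1],
\]
and extend it to $\Sigma$ by zero. During one period its flow performs the two shears
\[
(x,y)\mapsto(x-\la h'(y),\,y),\qquad (x,y)\mapsto(x,\,y+\la h'(x)).
\]
An $m$-periodic orbit thus consists of $2m$ \emph{legs}, indexed by $i\in\Z/2m\Z$. A non-constant odd leg is a horizontal segment in $P_1$, and a non-constant even leg is a vertical segment in $P_2$.

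\subsection{The homotopy class}

Put $n_1=2$ and $n_2=\dots=n_{2m}=1$, and let $\alpha$ be the class of the word
\[
w=\sfa^{n_1}\sfb^{n_2}\cdots\sfa^{n_{2m-1}}\sfb^{n_{2m}}=\sfa^2\sfb(\sfa\sfb)^{m-1}.
\]
Call an $m$-periodic orbit \emph{normalized} if, for every $i$, its $i$-th leg has endpoints in $Q$ and winds $n_i$ times around its annulus. Normalized orbits lie in the class $\alpha$.

\begin{lma}\label{lma-winding}
If $z$ is an $m$-periodic orbit in the class $\alpha$, then $z(t+j)$ is normalized for exactly one $j\in\Z/m\Z$.
\end{lma}

\begin{proof}
Points outside $P$ do not move, so $z$ lies in $P$ and represents the conjugacy class of $w$ in $\pi_1(P)$. Conjugate cyclically reduced words differ by a cyclic permutation, and cyclic reduction does not increase the number of syllables (maximal powers of one generator). Hence every word conjugate to $w$ has at least $2m$ syllables.

Suppose some leg is constant. Drop the constant legs, and merge cyclically consecutive legs of the same parity. Then either $z$ lies in one annulus, or it is cut into fewer than $2m$ arcs lying alternately in $P_1$ and $P_2$, with endpoints in $Q$. As $Q$ is contractible, in both cases $z$ is represented by a word with fewer than $2m$ syllables. This is impossible.

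So no leg is constant, and all endpoints of legs lie in $P_1\cap P_2=Q$. Then $z$ is represented by $\sfa^{l_1}\sfb^{l_2}\cdots\sfb^{l_{2m}}$, where $l_i$ is the winding number of the $i$-th leg. By the same count no $l_i$ vanishes. This word is therefore cyclically reduced, and $(l_i)$ is a cyclic shift of $(n_i)$ by an even number of places. The shift is unique, because the exponent $2$ occurs only once.
\end{proof}

\subsection{The orbit of least action}

For a normalized orbit, let $s_i\in[-1/4,1/4]$ be the coordinate that is constant along the $i$-th leg. Along this leg the other coordinate, lifted to $\R$, runs from $s_{i-1}$ to $s_{i+1}+n_i$. So normalized orbits correspond bijectively to the solutions $s\in[-1/4,1/4]^{2m}$ of
\begin{equation}\label{eq-orbit}
s_{i+1}-s_{i-1}+n_i=(-1)^i\la h'(s_i),\qquad i\in\Z/2m\Z .
\end{equation}
If all $|s_i|\leq1/5$, this system is linear:
\begin{equation}\label{eq-linear}
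s_i=\frac{(-1)^i}{\la}\,(s_{i+1}-s_{i-1}+n_i).
\end{equation}
Let $\la>12$. The right-hand side of \eqref{eq-linear} is a contraction of $\R^{2m}$ in the maximum norm. Its unique fixed point $s^*$ satisfies $\la|s^*|_\infty\leq2|s^*|_\infty+2$, so
\[
|s^*|_\infty\leq\frac{2}{\la-2}<\frac15 .
\]
Hence $s^*$ defines a normalized orbit $z^*$, and \emph{every other normalized orbit has $|s_i|>1/5$ for some $i$.}

The orbit $z^*$ is non-degenerate. Indeed, a fixed vector of its linearized return map gives a solution of \eqref{eq-linear} with all $n_i$ replaced by $0$, and the only such solution is zero. By Lemma \ref{lma-winding}, the $m$ shifts of $z^*$ are distinct.

\subsection{The action gap}

Let $\vartheta$ be a primitive of $\sigma$ near $P$, and let $C_0$ be the maximum of its Euclidean norm on $P$. Take the reference loop in $P$. The cylinders $\overline z$ can then be taken in $P$ too. By Stokes' theorem, up to an additive constant independent of the orbit, a normalized orbit has action
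\[
\A_H(z)=\la\sum_{i=1}^{2m}h(s_i)-\int_z\vartheta .
\]
Its $i$-th leg has length at most $n_i+1/2$, so $z$ has length at most $4m$ and $|\int_z\vartheta|\leq4mC_0$. Since $\la>12$, we obtain
\[
\A_H(z^*)\leq-2m\la+\frac{4m\la}{(\la-2)^2}+4mC_0\leq-2m\la+m+4mC_0 .
\]
For any other normalized orbit $z$, we have $h(s_i)\geq-1$ for all $i$ and $h(s_i)\geq-1+1/50$ for at least one $i$. Therefore
\[
\A_H(z)\geq-2m\la+\frac{\la}{50}-4mC_0 .
\]
By Lemma \ref{lma-winding} every orbit in the class $\alpha$ is a shift of a normalized one, and shifts preserve the action. So $z^*$ has gap $\la/50-Cm$, with $C=1+8C_0$, as soon as this number is positive. This proves Proposition \ref{prop-example}, and with it Theorem \ref{thm-main}. \qed

\end{document}
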